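\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\leqs}{\leq_s}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\oH}{\overline{H}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\tU}{\widetilde{U}}

\begin{document}
\title[Differences with a multiplicity-free term]{Positivity of skew Schur function differences with a multiplicity-free term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McNamara and van Willigenburg determined when $s_A-s_B$ is Schur positive for two multiplicity-free ribbons $A$ and $B$. We remove the ribbon hypothesis from both diagrams and the multiplicity-free hypothesis from one of them. The criterion compares numbers obtained from the two diagrams by means of Horn's inequalities. When both diagrams are multiplicity-free, it reduces to an explicit list of conditions, each involving at most three rows. This determines the Schur positivity order on all multiplicity-free skew diagrams.
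\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For skew diagrams $A$ and $B$ with $N$ boxes, write $B\leqs A$ if $s_A-s_B$ is a non-negative combination of Schur functions. Equivalently, the complex representation of $S_N$ attached to $B$ embeds in the one attached to $A$. One would like to read this relation from the diagrams, but conditions that are both necessary and sufficient are known only for special families.

One such family consists of the ribbons with weakly decreasing row lengths \cite{KWvW}. Another consists of the ribbons that are \emph{multiplicity-free}, meaning that no Schur coefficient exceeds $1$. McNamara and van Willigenburg \cite[Theorem 5.2]{MvW} showed that these, for a fixed size and height, form a product of two chains with a few elements removed. Since then, Gutschwager \cite{Gut2} has found all \emph{equalities} between multiplicity-free skew Schur functions, and McNamara \cite[Section 6]{McN2} has compared the diagrams in the much smaller class that is multiplicity-free in the fundamental quasisymmetric basis. Work on the top of the order \cite{TvW} has led to the determination of the maximal connected diagrams by Sun and Zhao \cite{SZ}. To our knowledge, the order among general multiplicity-free diagrams has not been described.

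We settle every comparison in which at least one diagram is multiplicity-free. Anything below a multiplicity-free diagram is multiplicity-free, so we may assume that $B$ is. To a skew diagram $A=\lambda/\mu$ and a set $I$ of positive integers we attach a \emph{Horn number} $H_I(A)$, the maximum of certain linear forms in $\lambda$ and $\mu$. For instance, $H_{\{k\}}(A)$ is the largest number of columns shared by $k$ consecutive rows. Our main result, Theorem~\ref{th:main}, states that for multiplicity-free $B$ and \emph{arbitrary} $A$,
\[
B\leqs A\iff
\begin{array}{l}
H_I(A)\le H_I(B)\text{ for all }I,\quad\text{or}\\[2pt]
H_I(A^t)\le H_I(B^t)\text{ for all }I.
\end{array}
\]
After transposing if necessary, we give closed formulas for all the Horn numbers of $B$. Those of $A$ cannot be expected to be as simple, since for a straight shape $B$ the question is exactly Horn's problem. If $A$ is also multiplicity-free, however, Theorem~\ref{th:explicit} gives a fully explicit test that involves no Littlewood--Richardson coefficients.

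Horn's inequalities were used to compare supports of products of Schur functions in \cite{FFLP,DP}, and the row overlaps of \cite{McN1} are among our linear forms. By Horn's theorem, what one needs to know is the minimum of $\sum_{i\in I}\nu_i$ over the constituents $s_\nu$ of $s_B$. In general no Horn inequality attains this minimum. The new point, Proposition~\ref{prop:sharp}, is that for a suitably oriented multiplicity-free diagram the minimum is $H_I(B)$ for every $I$. We do not settle the case in which both diagrams have multiplicities, even for ribbons.

Section~\ref{sec:prelim} collects the results that we quote. Section~\ref{sec:horn} develops Horn numbers for arbitrary diagrams, and Section~\ref{sec:fund} lists the inequalities that define a multiplicity-free support. In Section~\ref{sec:main} we prove the main results and explain where the two chains of \cite{MvW} come from. Section~\ref{sec:conclusion} shows by examples that several features of the statements cannot be dropped.

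\section{Preliminaries}\label{sec:prelim}

\subsection{Diagrams and supports}

We write $[n]=\{1,\dots,n\}$, pad partitions with zeros, and put $\nu_I=\sum_{i\in I}\nu_i$ for any vector $\nu$. Deleting empty rows and columns does not change a skew Schur function, so \emph{all skew diagrams $\lambda/\mu$ are assumed to have none}. Their number of rows is then $n=\ell(\lambda)$, and $\mu_n=0$.

Let $A^t$ be the transpose of $A$ and $A^*$ its rotation by $180$ degrees. Then $s_{A^*}=s_A$, and $B\leqs A$ is equivalent to $B^t\leqs A^t$. The \emph{support} $\supp A$ of $A=\lambda/\mu$ is the set of $\nu$ with $c^\lambda_{\mu\nu}\neq0$, and $\supp A^t$ consists of their transposes. If $B$ is multiplicity-free, then
\begin{equation}\label{eq:supp}
B\leqs A\iff \supp B\subseteq\supp A .
\end{equation}
The $GL_n$-module with highest weight $(a^b)$ is dual to the one with highest weight $(a^{n-b})$, twisted by $\det^{-a}$. So for partitions with at most $n$ parts,
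\begin{equation}\label{eq:rect}
c^{\lambda}_{(a^b),\nu}=c^{\nu+(a^n)}_{\lambda,(a^{n-b})}.
\end{equation}

\subsection{Horn's inequalities}

For $I=\{i_1<\dots<i_k\}$ let $\tau(I)=(i_k-k,\dots,i_1-1)$. A \emph{Horn triple} in $[n]$ is a triple $(I,J,K)$ of subsets of $[n]$ of the same size, possibly $0$ or $n$, such that $c^{\tau(K)}_{\tau(I)\tau(J)}\ne0$. The following theorem is due to Klyachko \cite{Kly} and Knutson and Tao \cite{KT}; see the survey \cite{Ful}.

\begin{theorem}\label{th:horn}
Let $\lambda,\mu,\nu$ be partitions with at most $n$ parts and $|\lambda|=|\mu|+|\nu|$. Then $c^\lambda_{\mu\nu}\neq0$ if and only if $\nu_I\ge\lambda_K-\mu_J$ for every Horn triple $(I,J,K)$ in $[n]$.
\end{theorem}

Replacing $I$ by $\{n+1-i: i\in[n]\setminus I\}$ transposes $\tau(I)$, so this operation permutes the Horn triples. Hence, when $\mu=(a^b)$ and $|\lambda|=|\mu|+|\nu|$, the system of Horn inequalities is preserved by the substitution
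\[
\lambda_i\mapsto a-\lambda_{n+1-i},\qquad b\mapsto n-b,\qquad \nu_i\mapsto-\nu_{n+1-i}
\]
of weakly decreasing integer vectors. We call this \emph{duality}. It exchanges lower and upper bounds on sums of parts of $\nu$.

\subsection{Multiplicity-free diagrams}

We use the classification of Gutschwager \cite[Theorem 3.8]{Gut1} and of Thomas and Yong \cite[Theorem 1]{TY}, which extends that of Stembridge \cite{Ste}.

\begin{theorem}\label{th:class}
A skew diagram with $n$ rows is multiplicity-free if and only if, up to rotation, it is a partition or has the form $\lambda/(a^b)$, $a,b\geq1$, where one of the following holds with $\sigma=\min\{a,b,\lambda_1-a,n-b\}$.
\begin{enumerate}
\item $\sigma=1$.
\item $\sigma=2$ and $\lambda$ has three distinct parts.
\item $\lambda$ has three distinct parts, and $\lambda$ or $\lambda^t$ has a part that occurs only once.
\item $\lambda$ has two distinct parts.
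\end{enumerate}
\end{theorem}

\begin{definition}\label{def:standard}
A diagram $\lambda/(a^b)$ with $n$ rows is \emph{standard} if it has one of the following types.
\begin{itemize}
\item[I.] $b\in\{0,1,n-1\}$, where we take $a=0$ if $b=0$.
\item[II.] $b\geq1$, and $\lambda$ is constant on each of two non-empty intervals $X=[p,p']$ and $Y=[q,q']$, with $p'<q$, that together omit exactly one element of $[n]$.
\item[III.] $b\in\{2,n-2\}$, and $\lambda$ has three distinct parts, each occurring at least twice.
\end{itemize}
If several descriptions apply, we fix one.
\end{definition}

\begin{lemma}\label{lem:standard}
A diagram is multiplicity-free if and only if it is standard up to rotation and transposition.
\end{lemma}

\begin{proof}
Standard diagrams are multiplicity-free by Theorem~\ref{th:class}. Conversely, partitions have type I. After a possible transposition, case (1) gives type I, case (3) gives type II, and case (2) gives type II or III. In case (4), either $n=2$ and we have type I, or some part is repeated. Omitting the last row in which it occurs then gives type II.
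\end{proof}

\section{Horn numbers}\label{sec:horn}

In this section $A=\lambda/\mu$ is any skew diagram, with $N$ boxes and $n$ rows. Complements $I^c$ are taken in $[n]$.

\begin{definition}
For a finite set $I$ of positive integers, let
\[
H_I(A)=\max\{\lambda_K-\mu_J : (I',J,K)\text{ is a Horn triple in $[n]$ with }I'\subseteq I\},
\]
and let $\oH_I(A)=N-H_{I^c}(A)$. We say that $A$ \emph{certifies} the inequality $\nu_I\ge k$ if $H_I(A)\ge k$, and that it certifies $\nu_I\le k$ if $\oH_I(A)\le k$.
\end{definition}

\begin{lemma}\label{lem:support}
A partition $\nu$ of $N$ lies in $\supp A$ if and only if $\nu_I\ge H_I(A)$ for all $I\subseteq[N]$. In particular, certified inequalities hold throughout $\supp A$.
\end{lemma}

\begin{proof}
Since $H_{[n]}(A)\geq N$, either condition forces $\ell(\nu)\le n$. Now apply Theorem~\ref{th:horn}, noting that $\nu_I\ge\nu_{I'}$ when $I'\subseteq I$.
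\end{proof}

To combine certified inequalities we use the usual geometric meaning of Horn triples. Fix three complete flags in general position in $\mathbb{C}^n$, indexed so that $\dim E_k=k$, while $F^k$ and $G^k$ have codimension $k-1$. For a subspace $W$, put
\begin{align*}
I(W)&=\{i: W\cap G^i\ne W\cap G^{i+1}\},\\
J(W)&=\{j: W\cap F^j\ne W\cap F^{j+1}\},\\
K(W)&=\{k: W\cap E_k\ne W\cap E_{k-1}\}.
\end{align*}
These sets have $\dim W$ elements, and they grow under inclusion as $W$ grows. We compare sets of the same size entry by entry, in increasing order. Schubert varieties for general flags meet properly, and their intersection numbers are Littlewood--Richardson coefficients (see \cite{Ful}). This gives two facts.
\begin{itemize}
\item[(S1)] Every Horn triple equals $(I(W),J(W),K(W))$ for some $W$.
\item[(S2)] For every $W$ and every $J\le J(W)$, there is a Horn triple $(I(W),J,K)$ with $K\le K(W)$.
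\end{itemize}
Setting $w(W)=\lambda_{K(W)}-\mu_{J(W)}$, we obtain
\begin{equation}\label{eq:geom}
H_I(A)=\max\{w(W): I(W)\subseteq I\}.
\end{equation}
Rotating $A$ merely exchanges the roles of the flags $E$ and $F$, so $H_I(A^*)=H_I(A)$.

The next proof rests on the supermodularity of $w$, which is familiar from Harder--Narasimhan arguments such as those in \cite{Bel}.

\begin{lemma}\label{lem:closure}
The inequalities certified by $A$ on subsets of $[n]$ are closed under
\begin{enumerate}
\item subtracting an inequality from the equation $\nu_{[n]}=N$;
\item adding two lower bounds, or two upper bounds, on disjoint sets;
\item subtracting from a bound on $I$ a bound of the opposite kind on a set $I'\subseteq I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the definition of $\oH$. Summation by parts gives
\[
w(W)=\sum_{k=1}^n(\lambda_k-\lambda_{k+1})\dim(W\cap E_k)+\sum_{j=2}^n(\mu_{j-1}-\mu_j)\dim(W\cap F^j)-\mu_1\dim W,
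\]
so $w(W+W')+w(W\cap W')\ge w(W)+w(W')$.

For any sets $I$ and $I'$, choose $W$ and $W'$ attaining \eqref{eq:geom}. Then $I(W\cap W')\subseteq I\cap I'$. Also $w(W+W')\le N$, by \eqref{eq:geom} and Lemma~\ref{lem:support}. Hence
\begin{equation}\label{eq:cap}
H_{I\cap I'}\ge H_I+H_{I'}-N.
\end{equation}
If $I$ and $I'$ are disjoint, then $W\cap W'=0$, and counting elements shows that $I(W+W')=I(W)\cup I(W')$. In that case
\begin{equation}\label{eq:cup}
H_{I\cup I'}\ge H_I+H_{I'}.
\end{equation}
Part (2) is \eqref{eq:cup} for lower bounds, and is \eqref{eq:cap} applied to the complements for upper bounds. For (3), apply \eqref{eq:cap} to $I$ and $(I')^c$, or apply \eqref{eq:cup} to $I^c$ and $I'$.
\end{proof}

\section{Fundamental inequalities}\label{sec:fund}

Let $\lambda/(a^b)$ be standard, with $N$ boxes and $n$ rows. We now describe its support. Closely related descriptions are known, for example for products of nearly rectangular shapes \cite{Kra} and for rigid triples of matrices \cite{Gle}. We need a form that covers all degenerate cases and uses only certified inequalities, so we give a proof.

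With the conventions $\lambda_i=0$ for $i>n$ and $\lambda_i=\infty$ for $i<1$, define
\[
L_i=\max\{\lambda_i-a,\ \lambda_{i+b}\},\qquad U_i=\min\{\lambda_i,\ \lambda_{i+b-n}-a\}\qquad(i\in[n]).
\]
The empty triple and the Horn triples $(\{i\},\{j\},\{i+j-1\})$ with $j\in\{1,b+1\}$, together with duality, show that the bounds
\begin{equation}\label{eq:weyl}
L_i\le\nu_i\le U_i\qquad(i\in[n])
\end{equation}
are certified. As the support is non-empty, $L$ and $U$ are partitions with $L\subseteq U$.

In type II, let $x$ and $y$ be the values of $\lambda$ on $X$ and $Y$, and put
\[
c=x+y-a,\qquad r=p'+q'-b+1=p+q+n-b-2 .
\]
The two expressions for $r$ agree because $X\cup Y$ omits exactly one index. For the same reason, $p\le2$, $q\le p'+2$ and $q'\ge n-1$. The additional inequalities are
\begin{align}
\nu_i+\nu_j&\ge c &&\text{if } i+j=r \text{ and } 1\le i\le p'<j\le q',\label{eq:low}\\
\nu_i+\nu_j&\le c &&\text{if } i+j=r+1 \text{ and } p\le i<q\le j\le n.\label{eq:up}
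\end{align}
Duality exchanges these two families.

In type III, for $s=1,2,3$, let $R_s=\{i_s,i_s+1\}$ consist of the last two rows (if $b=2$) or the first two rows (if $b=n-2$) in which $\lambda$ takes its $s$th largest value. From the definitions:
\begin{itemize}
\item $L$ and $U$ are constant on each $R_s$;
\item $L_i=U_i$ in all other rows;
\item $L_i\ge U_{i+1}$ for $i<n$, unless $i\in\{i_1,i_2,i_3\}$.
\end{itemize}
Put $g=U-L$ and $e=(N-|L|)/2$. A \emph{low transversal} is a set consisting of one element of each $R_s$ and containing at most one of $i_1,i_2,i_3$. The additional inequalities are
\begin{equation}\label{eq:tri}
\nu_T\le L_T+e\qquad\text{for each of the four low transversals }T.
\end{equation}

\begin{proposition}\label{prop:support}
The support of a standard diagram consists of the vectors $\nu\in\mathbb{Z}^n$ with sum $N$ that satisfy \eqref{eq:weyl}, together with \eqref{eq:low} and \eqref{eq:up} in type II, and \eqref{eq:tri} in type III. The diagram certifies all these inequalities. In type III, $e$ is an integer.
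\end{proposition}

\begin{proof}
In each type it suffices to show that the inequalities are certified and that their solutions lie in the support.

\emph{Type I.} The case $b=0$ is trivial. The bounds \eqref{eq:weyl} make $\lambda/\nu$ a horizontal strip if $b=1$, and make $(\nu+(a^n))/\lambda$ a horizontal strip if $b=n-1$. Now use Pieri's rule and \eqref{eq:rect}.

\emph{Type III.} Let $\nu$ have sum $N$ and satisfy \eqref{eq:weyl}, and put $d_s=\nu_{i_s}-\nu_{i_s+1}$. Then \eqref{eq:tri} says that a low transversal carries at most half of the total of the six rows. This is equivalent to the three triangle inequalities for $d_1,d_2,d_3$. These imply $d_s\ge0$, so that $\nu$ is a partition.

If $b=2$, then $\lambda/\nu$ splits into three rotated partitions with at most two rows, whose row lengths differ by $d_1,d_2,d_3$. If $b=n-2$, the same holds, without rotation, for $(\nu+(a^n))/\lambda$. The total size is $2a$, so $d_1+d_2+d_3$ is even and $e$ is an integer. By the Clebsch--Gordan rule, $s_{(a,a)}$ occurs in the product of the three Schur functions exactly when the triangle inequalities hold. With \eqref{eq:rect}, this gives the support.

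For certification, first let $b=2$. Let $I$ be the complement of $T$ in the six rows. Obtain $K$ from $I$ by replacing two elements $i_s$ by $i_s+1$. By the dual Pieri rule, $(I,\{1,3,4\},K)$ is a Horn triple. It gives $\nu_I\ge\lambda_I-a$, and $\lambda_I-a$ is half of the total of the six rows of $\nu$. Adding the lower bounds for the fixed rows and taking complements certifies \eqref{eq:tri}, by Lemma~\ref{lem:closure}. If $b=n-2$, the duals of these Horn inequalities are \eqref{eq:tri}.

\emph{Type II.} By Pieri's rule, $(\{i<j\},\{1,b+1\},\{k<k'\})$ is a Horn triple exactly when
\begin{equation}\label{eq:pieri}
i\le k<j\le k'\quad\text{and}\quad k+k'=i+j+b-1 .
\end{equation}
Taking $(k,k')=(p',q')$ certifies \eqref{eq:low}, and duality certifies \eqref{eq:up}.

Now let $\nu$ be a solution. We first show that $\nu_i\ge\nu_{i+1}$ for $1\le i<n$. This follows from \eqref{eq:weyl} if $\lambda_{i+1}=\lambda_{i+b}$ or $\lambda_{i+1+b-n}=\lambda_i$. Put $j=r-i$, so that
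\[
i+b=p'+q'+1-j,\qquad i+1+b-n=p+q-1-j.
\]
The indices $i+1$ and $i+b$ both lie in $X$ if $j>q'$, and both lie in $Y$ if $i\ge q-1$ and $j>p'$. The indices $i+1+b-n$ and $i$ both lie in $Y$ if $j<p$, and both lie in $X$ if $i\le p'$ and $j<q$. If none of these four cases applies, then either
\[
i\le p',\quad i+1<q\le j\le q',\qquad\text{or}\qquad p\le j\le p'<i,\quad q\le i+1.
\]
Either way, \eqref{eq:low} applies to $\{i,j\}$ and \eqref{eq:up} applies to $\{i+1,j\}$, so $\nu_i\ge c-\nu_j\ge\nu_{i+1}$. Thus $\nu$ is a partition.

It remains to check the inequality of each Horn triple $(I,J,K)$. By duality we may assume that $K\subseteq X\cup Y$; the argument below does not use non-negativity. Choose $W$ as in (S1). We must show that $w(W)\le\nu_{I(W)}$.

The space $W$, its subspaces $W\cap E_{p'}$ and $W\cap F^{b+1}$, and the flag $(W\cap G^i)_i$ form a representation of a quiver of type $D$. By Gabriel's theorem \cite{Gab} (see also \cite{MWZ}), its indecomposable summands have positive roots as dimension vectors. So $W$ is a direct sum, compatible with all these subspaces, of lines and planes, where each plane meets each of $E_{p'}$ and $F^{b+1}$ in a line. The sets $I(W')$ of the summands $W'$ partition $I(W)$. Moreover $w$ is additive over the summands, because every $W'\subseteq W$ has $K(W')\subseteq X\cup Y$ and therefore
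\[
w(W')=(y-a)\dim W'+(x-y)\dim(W'\cap E_{p'})+a\dim(W'\cap F^{b+1}).
\]
So it is enough to treat one summand $W'$.

For a line with $I(W')=\{i\}$ and $J(W')=\{j\}$, (S2) and \eqref{eq:weyl} give $w(W')\le\lambda_{i+j-1}-\mu_j\le\nu_i$.

For a plane with $I(W')=\{i<j\}$ we have $w(W')=c$. By (S2), condition \eqref{eq:pieri} holds for some $k\le p'$ and $k'\le q'$. Hence
\[
i\le\min\{p',q'-b\},\qquad j\le q',\qquad i+j\le r .
\]
By \eqref{eq:weyl}, the first $p'$ parts of $\nu$ are at least $x-a$ and the first $q'-b$ parts are at least $y$. This gives $\nu_i+\nu_j\ge c$ if $j\le\max\{p',q'-b\}$. Otherwise $i\le r-j\le p'<j\le q'$, and \eqref{eq:low} gives $\nu_i+\nu_j\ge\nu_{r-j}+\nu_j\ge c$.
\end{proof}

The transposed supports can also be described by bounds on at most three parts.

\begin{lemma}\label{lem:transpose}
Let $\nu$ be a partition with $L\subseteq\nu\subseteq U$. Let $\pi=\nu^t$, with $\pi_t=n$ for $t\le0$.
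\begin{enumerate}
\item In type II, \eqref{eq:low} and \eqref{eq:up} together are equivalent to
\[
r-1\le\pi_t+\pi_{c+1-t}\le r\qquad\text{for } y-a<t\le\min\{x-a,y\}.
\]
\item In type III, put $\epsilon_s(0)=2$ and $\epsilon_s(k)=\pi_{L_{i_s}+k}-i_s+1$ for $1\le k\le g_{i_s}$. Then \eqref{eq:tri} is equivalent to
\[
\epsilon_1(k_1)+\epsilon_2(k_2)+\epsilon_3(k_3)\le4\qquad\text{for } 0\le k_s\le g_{i_s},\ \ k_1+k_2+k_3=e+1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By duality it suffices to match \eqref{eq:low} with the lower bounds. Write $s=c+1-t$.

Suppose that \eqref{eq:low} fails at $(i,j)$, and take $t=\nu_j+1$. Since $\nu_j\ge y-a$ and $\nu_i\ge\max\{x-a,y\}$, this $t$ is in the stated range. Also $\pi_t<j$ and $\pi_s<i$, so $\pi_t+\pi_s\le r-2$.

Conversely, suppose that $\pi_t+\pi_s\le r-2$ with $t$ in the stated range. Then $s\le x$, and \eqref{eq:weyl} gives $\pi_t\ge\max\{p',q'-b\}$ and $\pi_s\ge p'-b$. Put $j=\pi_t+1$ and $i=r-j>\pi_s$. Then $1\le i\le p'<j\le q'$, while $\nu_i+\nu_j\le(s-1)+(t-1)<c$.

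(2) The rows above $R_s$ have length at least $U_{i_s}$, and those below it have length at most $L_{i_s}$. So $\epsilon_s(k)$ is the number of $i\in R_s$ with $\nu_i-L_i\ge k$. The sum is therefore at least $5$ exactly when the entries of $\nu-L$ on some low transversal are at least $k_1,k_2,k_3$ respectively. This happens for some admissible $(k_1,k_2,k_3)$ exactly when \eqref{eq:tri} fails.
\end{proof}

\begin{definition}\label{def:list}
Let $A$ be multiplicity-free, and rotate it if necessary so that $A$ or $A^t$ is standard. If $A$ is standard, its \emph{fundamental inequalities} are those of Proposition~\ref{prop:support}, together with $\nu_{n+1}\le0$. Otherwise they are the conditions $L^t\subseteq\pi\subseteq U^t$ and those of Lemma~\ref{lem:transpose}, formed from $A^t$ and imposed on a partition $\pi$.
\end{definition}

In either case, $\supp A$ is the set of partitions of $N$ satisfying the fundamental inequalities. There are $O(N^2)$ of them, and each bounds a sum of at most three parts.

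\section{The Schur positivity order}\label{sec:main}

We now compute the Horn numbers of a standard diagram $B$. For types I and II, a change of coordinates turns the inequalities into chains.

In type II, call $i$ \emph{positive} if $i\le r/2$ and \emph{negative} otherwise. Put $u_i=\nu_i$ for positive $i$ and $u_i=c-\nu_i$ for negative $i$. Each inequality in \eqref{eq:low} and \eqref{eq:up} then reads $u_i\ge u_j$, where $j$ immediately follows $i$ in the list
\[
r,\ 1,\ r-1,\ 2,\ r-2,\ \dots
\]
of the elements of $[r]$. Linking such pairs splits $[n]$ into \emph{chains}, some of which may be singletons. Along a chain the signs alternate, and the inequalities say that $u$ weakly decreases. In type I, we declare every index to be positive and to form a chain by itself.

The bounds \eqref{eq:weyl} confine each $u_i$ to an interval. Replace its lower end by the largest lower end at or after $i$ in the chain. Replace its upper end by the smallest upper end at or before $i$. Write the resulting bounds as
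\[
u_i^-\le u_i\le u_i^+,\qquad\text{or equivalently}\qquad \tL_i\le\nu_i\le\tU_i .
\]

Given $I\subseteq[n]$, read its members along each chain. Treat positive members as opening parentheses and negative members as closing ones, and match them in the usual way. Define
\[
\Phi(I)=\sum_{\{i,j\}\text{ matched}}\max\{c,\tL_i+\tL_j\}+\sum_{i\text{ unmatched}}\tL_i .
\]
Matching instead with the negative members opening and the positive members closing, define
\[
\Psi(I)=\sum_{\{i,j\}\text{ matched}}\min\{c,\tU_i+\tU_j\}+\sum_{i\text{ unmatched}}\tU_i .
\]
In type I these are simply $L_I$ and $U_I$.

\begin{proposition}\label{prop:sharp}
Let $B$ be standard, with $N$ boxes and $n$ rows. For every $I\subseteq[n]$,
\[
H_I(B)=\min\{\nu_I:\nu\in\supp B\}.
\]
In types I and II,
\begin{equation}\label{eq:formula12}
H_I(B)=\max\{\Phi(I),\ N-\Psi(I^c)\}.
\end{equation}
In type III, with $S=I^c$ and with $T$ ranging over the low transversals,
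\begin{equation}\label{eq:formula3}
H_I(B)=N-L_S-\min\bigl\{2e,\ g_S,\ e+\min_T g_{S\setminus T}\bigr\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $h$ denote the right-hand side of the relevant formula. By Lemma~\ref{lem:support}, it suffices to show that $\nu_I\ge h$ is certified and to find $\nu\in\supp B$ with $\nu_I\le h$.

\emph{Types I and II.} The bounds $\tL_i\le\nu_i\le\tU_i$ are certified, by repeated use of Lemma~\ref{lem:closure}(3). Suppose that a positive $i$ precedes a negative $j$ in a chain. The segment from $i$ to $j$ splits into pairs from \eqref{eq:low}, and its interior splits into pairs from \eqref{eq:up}. So $\nu_i+\nu_j\ge c$ is certified. In the same way, $\nu_i+\nu_j\le c$ is certified when a negative $i$ precedes a positive $j$. Adding over disjoint sets certifies $\nu_I\ge\Phi(I)$ and $\nu_{I^c}\le\Psi(I^c)$, and hence $\nu_I\ge h$.

Let $Q$ be the set of integer vectors satisfying the inequalities of Proposition~\ref{prop:support}, with no condition on their sum. We first construct $\rho\in Q$ with
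\begin{equation}\label{eq:rho}
\rho_I=\Phi(I)\quad\text{and}\quad\rho_{I^c}=\Psi(I^c).
\end{equation}
The chains are independent, so fix one and relabel its members $1,\dots,m$ in order. For $t\in\mathbb{Z}$, let $k_t$, $k_t^-$ and $k_t^+$ count the entries of $u$, $u^-$ and $u^+$ on this chain that are at least $t$. Since $u^-$ and $u^+$ weakly decrease, the permitted vectors $u$ correspond exactly to the weakly decreasing sequences $(k_t)$ with $k_t^-\le k_t\le k_t^+$.

For a set $S$, let $f_S(k)$ be the number of positive members of $S$ minus the number of negative ones, among the first $k$ members of the chain. As $k$ increases, $f=f_I+f_{I^c}$ alternates between two consecutive integers.

Let $k_t$ be the smallest minimizer of $f_I-f_{I^c}$ on $[k_t^-,k_t^+]$. If $k_t<k_{t+1}$, then both numbers would lie in both intervals, contradicting the choice of $k_{t+1}$. So $(k_t)$ weakly decreases, and we let it define $\rho$ on the chain. Since
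\[
f_I-f_{I^c}=2f_I-f=f-2f_{I^c}
\]
and $f$ varies by at most $1$, the number $k_t$ both minimizes $f_I$ and maximizes $f_{I^c}$ on its interval.

Let $i<j$ be matched in $I$. Then $f_I(k)>f_I(i-1)=f_I(j)$ for $i\le k<j$. Thus $i\le k_t<j$ holds exactly when $i\le k_t^-$ and $k_t^+<j$, that is, when $u_j^+<t\le u_i^-$. Counting these $t$ gives $u_i-u_j=\max\{0,u_i^--u_j^+\}$, so
\[
\rho_i+\rho_j=\max\{c,\tL_i+\tL_j\}.
\]
If $i\in I$ is positive and unmatched, then $f_I(k)>f_I(i-1)$ for all $k\ge i$. So $k_t\ge i$ only when $k_t^-\ge i$, and $u_i=u_i^-$. If $i\in I$ is negative and unmatched, then $f_I(k)>f_I(i)$ for all $k<i$, and similarly $u_i=u_i^+$. In both cases $\rho_i=\tL_i$. This proves the first half of \eqref{eq:rho}. The same argument applied to $-f_{I^c}$ proves the second.

Next we correct the sum. We claim that if $\nu\in Q$ has sum greater than $N$, then some entry can be lowered by $1$ without leaving $Q$. Compare $\nu$ with an element $\nu'$ of $\supp B$, and let $(k_t)$ and $(k_t')$ be their sequences on a chain. Their sums over the chain differ by $\sum_t(f(k_t)-f(k'_t))$, so $f(k_t)>f(k'_t)$ for some chain and some $t$.

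If $k'_t>k_t$, take the least $s$ with $k_s=k_t$ and raise $k_s$ by $1$; this is allowed because $k_s^+\ge k_t^+>k_t$. If $k'_t<k_t$, take the greatest such $s$ and lower $k_s$ by $1$; this is allowed because $k_s^-\le k_t^-<k_t$. In either case $f(k_s)$ drops from the larger of its two values to the smaller, so one entry of $\nu$ drops by $1$. This proves the claim. In the same way, some entry can be raised if the sum is less than $N$.

Starting from $\rho$, we reach $\nu\in\supp B$ with either $\nu\le\rho$ or $\nu\ge\rho$ entrywise. In the first case $\nu_I\le\Phi(I)$. In the second, $\nu_I=N-\nu_{I^c}\le N-\Psi(I^c)$. So $\nu_I\le h$.

\emph{Type III.} Put $v=\nu-L$. The bounds $0\le v_i\le g_i$ and $v_T\le e$ are certified. By Lemma~\ref{lem:closure}, so are $v_S\le2e$, $v_S\le g_S$, $v_{S\cap T}\le e$ and $v_S\le e+g_{S\setminus T}$. Hence $\nu_I\ge h$ is certified.

Let $\Gamma$ be the graph on $R_1\cup R_2\cup R_3$ formed by the triangle on $i_1,i_2,i_3$ and the three pendant edges $R_s$. Its maximal independent sets are the low transversals. A \emph{packing} is a multiset of edges in which every vertex $i$ has degree at most $g_i$. If $v$ is the degree vector of a packing with $e$ edges, then $L+v\in\supp B$ by Proposition~\ref{prop:support}. So we seek such a packing with $v_S$ large.

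Suppose that a vertex $i\in R_s$ has degree less than $g_i$ in a packing. If $i_s$ has degree less than $g_{i_s}$, add the edge $R_s$. Otherwise $i=i_s+1$ and the packing contains some edge $\{i_s,i_t\}$, which we replace by $R_s$ and $R_t$. The result is again a packing, because the degree of $i_t+1$ never exceeds that of $i_t$. It has one more edge, the degree of $i$ has risen, and no degree has fallen. Since $2e\le g_{[n]}$, such a step is available as long as there are fewer than $e$ edges.

Let $\gamma$ be the largest size of a packing all of whose edges lie inside $S$. If $\gamma\ge e$, we can achieve $v_S=2e$. If $\gamma<e$, perform $e-\gamma$ steps on a largest such packing, choosing $i\in S$ whenever possible. This achieves
\[
v_S\ge\min\{e+\gamma,\ g_S\}.
\]
It remains to compare $\gamma$ with $\kappa=\min_Tg_{S\setminus T}$, which is the least $g$-weight of a vertex cover of the subgraph induced by $S$.
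\begin{itemize}
\item If this subgraph does not contain the triangle, it is bipartite, and $\gamma=\kappa$ by the K\H{o}nig--Egerv\'ary theorem.
\item If it contains the triangle and some $R_s$, use $g_{i_s}$ copies of $R_s$ in the packing, put $i_s$ in the cover, and apply the previous case to $S\setminus R_s$. Again $\gamma=\kappa$.
\item If it is the triangle alone, then $\gamma=\min\{\kappa,\lfloor g_S/2\rfloor\}$. When $\gamma=\lfloor g_S/2\rfloor$, the assumption $\gamma<e$ gives $e+\gamma\ge g_S$.
\end{itemize}
In every case $v_S\ge\min\{2e,g_S,e+\kappa\}$, as required.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{th:main}
Let $A$ and $B$ be skew diagrams with $N$ boxes, and suppose that $B$ is multiplicity-free. Then $s_A-s_B$ is Schur positive if and only if at least one of the following holds:
\begin{enumerate}
\item $H_I(A)\le H_I(B)$ for all $I\subseteq[N]$;
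\item $H_I(A^t)\le H_I(B^t)$ for all $I\subseteq[N]$.
\end{enumerate}
If $B$ or $B^*$ is standard, then Schur positivity is equivalent to \textup{(1)} alone.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:support}, either condition implies $\supp B\subseteq\supp A$, and hence $B\leqs A$ by \eqref{eq:supp}.

Conversely, let $B\leqs A$, and suppose that $B$ or $B^*$ is standard. Rotation changes neither supports nor Horn numbers, and indices beyond the last row of $B$ affect neither $H_I(B)$ nor $\nu_I$ for $\nu\in\supp B$. So Proposition~\ref{prop:sharp} and Lemma~\ref{lem:support} give
\[
H_I(B)=\min_{\nu\in\supp B}\nu_I\ \ge\ \min_{\nu\in\supp A}\nu_I\ \ge\ H_I(A),
\]
which is (1). In the remaining case, Lemma~\ref{lem:standard} lets us apply this argument to $B^t\leqs A^t$, which gives (2).
\end{proof}

When both diagrams are multiplicity-free, Horn triples can be eliminated altogether.

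\begin{theorem}\label{th:explicit}
Let $A$ and $B$ be multiplicity-free skew diagrams with $N$ boxes. After transposing both and rotating $B$ if necessary, assume that $B$ is standard. Then $B\leqs A$ if and only if
\begin{align*}
H_I(B)&\ge k\quad\text{for each fundamental inequality $\nu_I\ge k$ of $A$, and}\\
\oH_I(B)&\le k\quad\text{for each fundamental inequality $\nu_I\le k$ of $A$.}
\end{align*}
These are $O(N^2)$ conditions, each with $|I|\le3$, and their left-hand sides are given by \eqref{eq:formula12} and \eqref{eq:formula3}.
\end{theorem}

\begin{proof}
By \eqref{eq:supp}, $B\leqs A$ exactly when every fundamental inequality of $A$ holds throughout $\supp B$. By Proposition~\ref{prop:sharp}, the minimum and maximum of $\nu_I$ on $\supp B$ are $H_I(B)$ and $\oH_I(B)$.
\end{proof}

\begin{example}\label{ex:ribbons}
The multiplicity-free ribbons with $\ell\ge2$ rows and $m=N-\ell+1\geq 2$ columns are, up to rotation,
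\[
(m,(a+1)^b,1^{\ell-b-1})/(a^b),\qquad 1\le a<m,\quad 1\le b<\ell .
\]
Those with $b=\ell-1$ or $a=m-1$ have type I, up to transposition. The others have type II, with $X=[2,b+1]$, $Y=[b+2,\ell]$, $c=2$ and $r=\ell+2$. For these, Lemma~\ref{lem:transpose} shows that the support is cut out by
\[
\nu\subseteq(m^\ell),\qquad\nu_3\le2,\qquad\ell+1\le\pi_1+\pi_2\le\ell+2,
\]
which do not depend on $a$ or $b$, together with
\begin{align*}
\nu_1&\ge\max\{a+1,m-a\}, & \nu_2&\le1+\min\{a,m-a\},\\
\pi_1&\ge\max\{b+1,\ell-b\}, & \pi_2&\le1+\min\{b,\ell-b\}.
\end{align*}
Here $\pi=\nu^t$, and we have used $\nu_1+\nu_2\le m+2$ to put the bound on $\nu_2$ in this form. The first two bounds are attained with $(\pi_1,\pi_2)=(\ell,2)$ and $(\ell-1,2)$ respectively, and the last two are attained by symmetry. So these ribbons are ordered by comparing the four bounds.

As $a$ runs through $1,m-2,2,m-3,\dots$, the first two bounds are relaxed alternately. The last two behave in the same way as $b$ runs through $1,\ell-2,2,\ell-3,\dots$. These are the two chains of \cite[Theorem 5.2]{MvW}, apart from their least elements $m-1$ and $\ell-1$, which we set aside above.
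\end{example}

\section{Concluding remarks}\label{sec:conclusion}

\begin{remark}
Both alternatives in Theorem~\ref{th:main} are needed. Let
\[
A=\lambda/(2,2)\ \text{ with }\lambda=(4,3,2,2,1,1),\qquad B=(3,3,2,2,1,1)/(1,1,1).
\]
Then $B$ is multiplicity-free. For $\nu\in\supp B$, the function $s_{\lambda/\nu}$ is $s_1^4$, $s_1^2s_{11}$ or $s_1s_{21}$. Each contains $s_{22}$, so $B\leqs A$.

For $I=\{1,3,5\}$, the Horn triple $(I,\{1,3,4\},\{1,4,6\})$ gives $H_I(A)\ge5$. On the other hand, doubling the inner and outer partitions of $B$ doubles its Horn numbers, and the doubled diagram has $(5,5,3,3,1,1)$ in its support. So $2H_I(B)\le9$, and condition (1) fails. The same example shows that Proposition~\ref{prop:sharp} does not extend to transposes of standard diagrams.
\end{remark}

\begin{remark}
Sets of size three are needed in Theorem~\ref{th:explicit}. Let $\lambda=(9,9,6,6,3,3)$ and $A=\lambda/(3,3)$, and let $B$ be the partition $\beta=(9,7,5,5,2,2)$. Here $(d_1,d_2,d_3)=(2,0,0)$, so $B\not\leqs A$.

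Now let $I\subseteq[6]$ have one or two elements. Then $0\le\lambda_I-\beta_I\le3$. The support of $A$ contains the three partitions $\nu$ obtained by removing a $2\times3$ rectangle from $\lambda$, and among them $\lambda_I-\nu_I$ takes the value $0$ and a value of at least $3$. So $\beta$ satisfies every bound on a sum of one or two parts that holds on $\supp A$.
\end{remark}

\begin{remark}
The order on all multiplicity-free diagrams does not embed in a product of a bounded number of chains. Fix $d\ge2$ and $m\ge1$, and let $\delta=M\cdot(d,d-1,\dots,1)$ with $M=(d+1)m$. For $v\in\{0,\dots,m\}^d$ put $A_v=(\delta+v)/(|v|)$. By Pieri's rule, $\supp A_v$ consists of all integer vectors $\nu\le\delta+v$ with sum $|\delta|$. Hence $A_v\leqs A_{v'}$ exactly when $v\le v'$. In particular, every finite poset occurs among the multiplicity-free diagrams of some size.
\end{remark}

\begin{remark}
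The hypothesis on $B$ in Theorem~\ref{th:main} cannot simply be removed. Let $\lambda=(6,4,2)$, $A=\lambda/(3)$ and $B=\lambda/(2,1)$. By \eqref{eq:formula12}, $H_I(A)=\lambda_I-2$ when $I\subseteq[3]$ has one element, and $H_I(A)=\lambda_I-3$ when it has two or three. The Horn triples $(I,[\,|I|\,],I)$ show that $H_I(B)$ is at least as large. Nevertheless $s_A-s_B=-s_{(5,3,1)}$.
\end{remark}

\end{document}
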